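\documentclass[10pt]{amsart}
\usepackage[leqno]{amsmath}
\usepackage{amsthm,amssymb,mathrsfs}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\qgr}{qgr}
\DeclareMathOperator{\gr}{gr}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\FF}{\mathscr{F}}
\newcommand{\GG}{\mathscr{G}}
\newcommand{\TT}{\mathscr{T}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\Aff}{\mathbf{A}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title{A converse to Serre's theorem for algebraic spaces}
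\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a separated algebraic space of finite type over a field is a projective scheme as soon as its category of coherent sheaves is a noncommutative projective scheme, or embeds exactly into one. In particular, a proper algebraic space with a $\sigma$-ample invertible sheaf or an ample filter is projective, which extends results of Keeler. We also show that the graded pieces of any such embedding are spaces of global sections.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}

Let $k$ be a field. By a {\em noetherian graded algebra} we mean a right noetherian graded $k$-algebra $A=\bigoplus_{n\ge 0}A_n$, not necessarily commutative, with every $A_n$ of finite dimension. Let $\qgr A$ be the quotient of the category of finitely generated graded right $A$-modules by the subcategory of finite-dimensional ones. Serre's theorem \cite{serre} says that for every projective $k$-scheme $X$ there is an equivalence
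\begin{equation}\label{serreeq}
\Coh(X)\simeq \qgr A
\end{equation}
with $A$ commutative. For general $A$, Artin and Zhang \cite{az} regard $\qgr A$ as the category of coherent sheaves on a {\em noncommutative projective scheme}. This leaves a basic question about the scope of their theory: can (\ref{serreeq}) hold for a complete variety that is not projective, or for an algebraic space that is not a scheme?

The question is already present in the work of Artin and Van den Bergh \cite{av}. Given an automorphism $\sigma$ of $X$ and an invertible sheaf $L$, put
$$L_n=L\otimes\sigma^*L\otimes\dots\otimes(\sigma^{n-1})^*L.$$
They call $L$ {\em $\sigma$-ample} if for every coherent sheaf $F$ we have
\begin{equation}\label{vanish}
{\rm H}^q(X,F\otimes L_n)=0\quad\text{for all $q>0$ and $n\gg0$},
\end{equation}
and they recover the sheaves on $X$ from the twisted ring $\bigoplus{\rm H}^0(X,L_n)$. Nothing in (\ref{vanish}) presupposes projectivity. For schemes this situation was analyzed by Keeler (\cite{k1}, \cite{k2}), whose criterion for $\sigma$-ampleness is that $\sigma$ act quasi-unipotently on numerical classes and that some $L_n$ be ample. In \cite{k2} he also studies {\em ample filters}, which are arbitrary directed families $\{L_n\}$ satisfying (\ref{vanish}), and proves that on a projective scheme their members are eventually ample. To our knowledge, the question of projectivity has remained open for $\sigma$-ample sheaves on algebraic spaces, for ample filters on proper schemes, and for general equivalences (\ref{serreeq}).

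The general case has difficulties that are absent for twisted coordinate rings. The module $A$ need not correspond to a vector bundle. Moreover, $A$ may fail the condition $\chi_1$ of \cite{az}, and then the graded pieces of a module need not agree in large degree with the corresponding spaces of morphisms in $\qgr A$; see \cite{sz} and \cite{rogalski} for examples. Thus (\ref{serreeq}) supplies no evident candidate for an ample sheaf. Passing to derived categories cannot help, since in characteristic $0$ the derived category of any smooth proper algebraic space embeds into that of a smooth projective modification.

\subsection{Main results}

We answer the question with no condition on the singularities of $X$, on the field, or on the homological behavior of $A$.

\begin{theorem}\label{main}
Let $X$ be a separated algebraic space of finite type over a field $k$. If there is a faithful exact $k$-linear functor $\Coh(X)\to\qgr A$ for some noetherian graded algebra $A$, then $X$ is a projective scheme.
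\end{theorem}

The proof uses only the graded pieces of modules in large degree, so we axiomatize these. Fix a non-empty directed set $I$. For a noetherian algebraic space $T$, let $\TT(T)$ be the category of {\em tails} on $T$. An object is a family $(M_n)$ of coherent sheaves, defined for all sufficiently large $n\in I$. A morphism is a family of morphisms defined for $n\gg0$, and two such families are identified if they agree for $n\gg0$. This category is abelian, and a finite sequence in it is exact if and only if it is exact for $n\gg0$. We write $\TT(R)$ when $T=\Spec R$.

\begin{definition}
A {\em tail functor} on $X$ is an exact $k$-linear functor $\Phi:\Coh(X)\to\TT(k)$, for some $I$. We write $\Phi(F)=(\Phi_n(F))$.
\end{definition}

\begin{theorem}\label{tailthm}
A separated algebraic space of finite type over $k$ admits a faithful tail functor if and only if it is a projective scheme.
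\end{theorem}

For projective $X$ one takes $\Phi_n(F)={\rm H}^0(X,F(n))$. Theorem \ref{main} follows from Theorem \ref{tailthm}, because $M\mapsto(M_n)$ is exact and kills exactly the finite-dimensional modules, and so induces a faithful exact functor $\qgr A\to\TT(k)$. The same argument applies to the coherent $\mathbf Z$-algebras of Polishchuk \cite{pol}. We also get the following result over an arbitrary noetherian base.

\begin{corollary}\label{filters}
Let $X$ be an algebraic space proper over a noetherian ring $R$, and let $\{L_n\}_{n\in I}$ be an ample filter on $X$. Then $X$ is a projective $R$-scheme and $L_n$ is ample for $n\gg0$. In particular, $X$ is projective if it has a $\sigma$-ample invertible sheaf.
\end{corollary}

Our method determines all tail functors, in the manner of the Eilenberg--Watts theorem for module categories.

\begin{theorem}\label{rep}
Let $\Phi$ be a tail functor on a projective $k$-scheme $X$. There are coherent sheaves $V_n$ of finite Tor-dimension on $X$ and an isomorphism $\Phi(F)\simeq({\rm H}^0(X,V_n\otimes F))$ in $\TT(k)$, natural in $F$.
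\end{theorem}

Thus, whenever (\ref{serreeq}) holds and the module $A$ corresponds to the sheaf $E$, we have $A_n\simeq{\rm H}^0(X,V_n\otimes E)$ for $n\gg0$.

\begin{example}\label{moving}
Choose points $p_n\in\PP^2_{\mathbf C}$ so that each curve contains $p_n$ for only finitely many $n$, and let $\mathscr I_n$ be the ideal of $p_n$. A given coherent sheaf is locally free at $p_n$ for $n\gg0$. It follows from this and Serre's theorems that $\Phi_n(F)={\rm H}^0(\mathscr I_n(n)\otimes F)$ is a faithful tail functor. So we have to allow sheaves $V_n$ that are eventually free at each given point although none of them is a vector bundle. This is the phenomenon behind the idealizer rings of \cite{rogalski}.
\end{example}

\begin{remark}
Separatedness cannot be dropped from Theorem \ref{tailthm}. The projective line with a doubled point is a union of two open copies $P_1$ and $P_2$ of $\PP^1$, and $\Phi_n(F)=\bigoplus_i{\rm H}^0(P_i,F|_{P_i}(n))$ is a faithful tail functor on it.
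\end{remark}

Here is the plan of the proof. In \S\ref{scalars} we extend a tail functor to an exact functor on families of sheaves. In \S\ref{diagonal} we apply this extension to the diagonal of $X$ and obtain the sheaves $V_n$. The main point is that finitely many exactness conditions force $V_n$ to have finite Tor-dimension at {\em all} points. Hence $V_n$ has a determinant, and this determinant is ample near any finite set chosen in advance. In \S\ref{projectivity} we prove that $X$ is proper and combine these determinants into an ample sheaf by a convexity argument. Corollary \ref{filters} and Theorem \ref{rep} are proved in \S\ref{complements}.

\subsection{Terminology and conventions}

Except in \S\ref{filtersec}, all algebraic spaces are separated and of finite type over $k$, and the letter $R$ denotes a finitely generated commutative $k$-algebra. We write $X_R=X\times\Spec R$, and $F_R=F\otimes_kR$ for $F\in\Coh(X)$. Quasi-coherent sheaves on $X_R$ are identified with quasi-coherent $\OO_X\otimes_kR$-modules. Every quasi-coherent sheaf on $X$ is the union of its coherent subsheaves \cite[III,~\S1]{knutson}, so every coherent sheaf on $X_R$ is a quotient of some $F_R$.

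A tail functor $\Phi$ is faithful exactly when for each $F\ne0$ there are arbitrarily large $n$ with $\Phi_n(F)\neq0$. In a statement that holds for $n\gg0$, the bound depends on the sheaves and maps involved. We only ever combine finitely many such statements.

An invertible sheaf $L$ on a scheme $X$ is {\em ample at} a point $x$ if some positive power of $L$ has a global section $t$ whose non-vanishing locus $X_t$ is affine and contains $x$.

\section{Extension of scalars}\label{scalars}

In this section we fix $X$ and a tail functor $\Phi$ on it, and prove the following result.

\begin{proposition}\label{extension}
For every algebraic space $T$ there is an exact functor $\Phi_T:\Coh(X\times T)\to\TT(T)$, with compatible natural isomorphisms
\begin{enumerate}
\item $\Phi_T(F\boxtimes\OO_T)\simeq\Phi(F)\otimes_k\OO_T$ for $F\in\Coh(X)$;
\item $\Phi_T(\FF\otimes_{\OO_T}M)\simeq\Phi_T(\FF)\otimes_{\OO_T}M$ for $M\in\Coh(T)$;
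\item $\Phi_{T'}((1\times f)^*\FF)\simeq f^*\Phi_T(\FF)$ for every map $f:T'\to T$.
\end{enumerate}
\end{proposition}

Extension of scalars for abelian categories, including a version of the Hilbert basis theorem, is developed in \cite{az2}. We give a direct treatment of what we need.

\subsection{Construction over an affine base}\label{affine}

Let $\TT^+(R)$ be defined like $\TT(R)$, but with arbitrary $R$-modules. For $N\in\TT^+(R)$, the functor
$$F\mapsto\Hom_{\TT^+(k)}(\Phi(F),N)$$
on $\Coh(X)^{\rm op}$ is left exact. By Gabriel's theorem \cite[II,~\S4]{gabriel}, the left exact additive functors on $\Coh(X)^{\rm op}$ form a category equivalent to that of quasi-coherent sheaves. Hence our functor is represented by a quasi-coherent sheaf $N^\sharp$. The ring $R$ acts on $N^\sharp$. Since $\Phi$ is $k$-linear, this makes $N^\sharp$ a quasi-coherent sheaf on $X_R$.

We claim that for each $\FF\in\Coh(X_R)$ there is an object $\Phi_R(\FF)\in\TT(R)$ such that
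\begin{equation}\label{adjoint}
\Hom_{\TT^+(R)}(\Phi_R(\FF),N)=\Hom_{X_R}(\FF,N^\sharp)
\end{equation}
naturally in $N$. For $\FF=F_R$, the object $\Phi(F)\otimes_kR$ has this property. In general, write $\FF$ as the cokernel of a map $F_R\to G_R$. This map is a finite sum $\sum u_i\otimes r_i$ with $u_i\in\Hom(F,G)$ and $r_i\in R$, and the cokernel of
$$\sum\Phi(u_i)\otimes r_i:\ \Phi(F)\otimes_kR\to\Phi(G)\otimes_kR$$
satisfies (\ref{adjoint}).

By (\ref{adjoint}), $\Phi_R$ is a right exact $R$-linear functor, and $\Phi_k=\Phi$. For a map $R\to R'$, applying (\ref{adjoint}) to objects of $\TT^+(R')$ gives isomorphisms
\begin{equation}\label{basechange}
\Phi_{R'}(\FF\otimes_RR')\simeq\Phi_R(\FF)\otimes_RR',
\end{equation}
transitive in $R'$. For a finite $R$-module $M$, the maps $\FF\to\FF\otimes_RM$ defined by elements of $M$ induce a natural map $\Phi_R(\FF)\otimes_RM\to\Phi_R(\FF\otimes_RM)$. It is an isomorphism for free $M$, and hence for all $M$ by right exactness.

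\subsection{Exactness}

The sheaves $F_R$ are not projective objects, and exactness of a sequence of them amounts to infinitely many conditions on $X$. The next proof replaces these by finitely many.

\begin{lemma}\label{exact}
The functor $\Phi_R$ is exact.
\end{lemma}

\begin{proof}
{\bf Step 1}. Suppose $R=P/J$ and $\FF\in\Coh(X_R)$. A finite set of generators of $J$ acts by zero on $\Phi_P(\FF)$, so (\ref{basechange}) gives $\Phi_R(\FF)=\Phi_P(\FF)$. Thus it is enough to treat polynomial rings. By induction on the number of variables, we assume that $\Phi_R$ is exact and prove that $\Phi_{R[z]}$ is exact.

{\bf Step 2}. View $\FF\in\Coh(X_{R[z]})$ as a quasi-coherent sheaf on $X_R$ with an endomorphism $\tau$, the action of $z$. Choose a coherent $\OO_{X_R}$-submodule $F_0$ that generates $\FF$, and put
$$F_j=F_0+\tau F_0+\dots+\tau^jF_0,\qquad \gr_j=F_j/F_{j-1}.$$
The maps $\tau:\gr_j\to\gr_{j+1}$ are surjective. Since $X_R$ is noetherian, there is an $m\ge1$ such that they are isomorphisms for all $j\ge m$.

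For any exhaustive filtration by coherent subsheaves with $\tau F_j\subseteq F_{j+1}$ and with this last property, the sequence
\begin{equation}\label{twoterm}
0\to F_{m-1}[z]\xrightarrow{\ z\iota-\tau\ }F_m[z]\to\FF\to0
\end{equation}
is exact, where $\iota:F_{m-1}\to F_m$ is the inclusion. Indeed, it is the union of the complexes
$$0\to F_{m-1}[z]_{<e}\to F_m[z]_{\le e}\to F_{m+e}\to0,$$
in which the subscripts bound the degree in $z$. The complex for $e=0$ is exact. The quotient of each later one by its predecessor is $0\to F_{m-1}\to F_m\to\gr_{m+e}\to0$, which is exact because $\tau^e:\gr_m\to\gr_{m+e}$ is an isomorphism.

By right exactness and (\ref{basechange}), $\Phi_{R[z]}(\FF)$ is therefore the cokernel of
\begin{equation}\label{monic}
z\Phi_R(\iota)-\Phi_R(\tau):\ \Phi_R(F_{m-1})[z]\to\Phi_R(F_m)[z].
\end{equation}
The leading coefficient $\Phi_R(\iota)$ is injective, so (\ref{monic}) is injective.

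{\bf Step 3}. Let $0\to\FF'\to\FF\to\FF''\to0$ be exact, and give $\FF'$ and $\FF''$ the filtrations induced by that of $\FF$. Under the identifications $\gr_j\simeq\gr_m$ for $j\ge m$, the subsheaves $\gr'_j$ form an ascending chain. After increasing $m$, the map $\tau$ is thus an isomorphism on $\gr'_j$, $\gr_j$ and $\gr''_j$ for all $j\ge m$. Step 2 now applies to all three sheaves. As $\Phi_R$ is exact, the three maps (\ref{monic}) form a short exact sequence of two-term complexes. All three maps are injective, so their cokernels form a short exact sequence by the snake lemma.
\end{proof}

\begin{proof}[Proof of Proposition $\ref{extension}$]
The affine case is \S\ref{affine} and Lemma \ref{exact}. In general, choose an \'etale surjection $U\to T$ with $U$ affine. The fiber powers of $U$ over $T$ are affine because $T$ is separated. By (\ref{basechange}), the tail $\Phi_U(\FF|_{X\times U})$ carries a descent datum. This consists of one isomorphism subject to one identity, so it gives a descent datum of coherent sheaves for each $n\gg0$. We define $\Phi_T(\FF)$ by \'etale descent. Morphisms of tails descend for the same reason, so (1), (2) and (3) follow from the affine case. Exactness can be checked on $U$.
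\end{proof}

\section{The sheaves attached to the diagonal}\label{diagonal}

We keep the tail functor $\Phi$ on $X$. The diagonal $\Delta\subseteq X\times X$ is closed, so we may define
$$V=(V_n)=\Phi_X(\OO_\Delta)\in\TT(X),\qquad W=(W_n)=\Phi(\OO_X)\in\TT(k).$$
The map $\OO_{X\times X}\to\OO_\Delta$ induces $W\otimes_k\OO_X\to V$, and hence linear maps $W_n\to{\rm H}^0(X,V_n)$ for $n\gg0$.

\subsection{Local properties}

\begin{lemma}\label{jets}
Let $Z\subseteq X$ be a closed subspace that is finite over $k$. For $n\gg0$ we have ${\rm H}^0(Z,V_n|_Z)\simeq\Phi_n(\OO_Z)$, and the map $W_n\to{\rm H}^0(Z,V_n|_Z)$ is surjective.
\end{lemma}

\begin{proof}
Write $Z=\Spec B$, and let $\Gamma\subseteq X_B$ be the graph of the inclusion. By Proposition \ref{extension}(3), $V|_Z=\Phi_B(\OO_\Gamma)$. Choose a presentation $F_B\to\OO_{X_B}\to\OO_\Gamma\to0$, so that $V|_Z$ is the cokernel of $\Phi(F)\otimes_kB\to W\otimes_kB$. Since $B$ is finite-dimensional, the presentation is also an exact sequence
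$$F\otimes_kB\to\OO_X\otimes_kB\to\OO_Z\to0$$
in $\Coh(X)$. Applying $\Phi$ identifies the same cokernel with $\Phi(\OO_Z)$. The map from $W$ to it is obtained by applying $\Phi$ to the surjection $\OO_X\to\OO_Z$.
\end{proof}

\begin{lemma}\label{perfect}
Let $S$ be a finite set of closed points of $X$. For $n\gg0$, the sheaf $V_n$ is locally free near $S$ and has finite Tor-dimension on all of $X$.
\end{lemma}

\begin{proof}
Let $U=\Spec R\to X$ be an \'etale surjection with graph $\Gamma\subseteq X_R$, and regard $V_n|_U$ as an $R$-module. For finite $R$-modules $M$ we have
$$V|_U\otimes_RM=\Phi_R(\OO_\Gamma\otimes_RM).$$
The right side is exact in $M$, since $\Gamma\simeq U$. Applying this to the syzygies of $M$, we find that for each $M$ and each $j\ge1$,
\begin{equation}\label{tor}
\Tor_j^R(V_n|_U,M)=0\quad\text{for $n\gg0$}.
\end{equation}
Taking $j=1$ and letting $M$ run through the residue fields of the finitely many points over $S$ gives the first assertion.

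The regular locus of an integral scheme of finite type over $k$ is a dense open set. By noetherian induction there is thus a finite set $\Sigma$ of primes of $R$ such that every prime $\mathfrak q$ contains some $\mathfrak p\in\Sigma$ for which $(R/\mathfrak p)_{\mathfrak q}$ is regular. Let $d=\dim R$. Take $n$ so large that (\ref{tor}) holds for all $M=R/\mathfrak p$ with $\mathfrak p\in\Sigma$ and all $1\le j\le d+1$.

Now let $\mathfrak q$ be any prime, and choose $\mathfrak p$ as above. Let $y_1,\dots,y_e$ be a regular system of parameters of $B_0=(R/\mathfrak p)_{\mathfrak q}$, and put $B_a=B_0/(y_1,\dots,y_a)$. The exact sequences $0\to B_a\to B_a\to B_{a+1}\to0$ show by induction that
$$\Tor_j^R(V_n|_U,B_a)=0\quad\text{for $a+1\le j\le d+1$}.$$
As $e\le d$ and $B_e$ is the residue field of $\mathfrak q$, the stalk of $V_n|_U$ at $\mathfrak q$ has projective dimension at most $d$.
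\end{proof}

\subsection{Determinants}

A coherent sheaf $E$ of finite Tor-dimension is a perfect complex. It therefore has a locally constant rank $r$ and an invertible determinant $\det E$ \cite{km}. The formation of $\det E$ commutes with \'etale base change, so it makes sense on algebraic spaces. On the open locus $X^0$ where $E$ is locally free, $\det E=\bigwedge^rE$. We recall a standard consequence of the Auslander--Buchsbaum formula.

\begin{lemma}\label{wedge}
If $E$ has constant rank $r$ and $w_1,\dots,w_r$ are global sections of $E$, then the section $w_1\wedge\dots\wedge w_r$ of $\det E$ over $X^0$ extends to $X$.
\end{lemma}

\begin{proof}
On an \'etale chart, the projective dimension of $E$ at a point is at most the depth of the local ring there. So $X^0$ contains all associated points. Extensions are therefore unique, and we may assume that $X$ is an affine scheme.

Let $X^1$ be the open set where $E$ has projective dimension at most $1$. Locally on $X^1$ there is a resolution $0\to\OO^a\to\OO^{a+r}\to E\to0$, which trivializes $\det E$. Up to sign, our section is then the determinant of the square matrix whose columns are the $a$ relations and lifts of the $w_i$. Thus it extends to $X^1$. All points outside $X^1$ have depth at least $2$, so it extends to $X$.
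\end{proof}

\begin{proposition}\label{locample}
If $\Phi$ is faithful then $X$ is a scheme, and for every finite set $S$ of closed points there is an invertible sheaf on $X$ that is ample at each point of $S$.
\end{proposition}

\begin{proof}
The functor $\Phi$ restricts to a faithful tail functor on each connected component of $X$. So we may assume that $X$ is connected and that $S$ is non-empty.

{\bf Step 1}. Let $Z=\Spec B$ be the closed subspace defined by the square of the ideal of $S$. By Lemmas \ref{jets} and \ref{perfect} and faithfulness, we can fix an $n$ with the following properties: $V_n$ has finite Tor-dimension, it is locally free near $S$, the restriction $V_n|_Z$ is non-zero, and $W_n\to{\rm H}^0(Z,V_n|_Z)$ is surjective. Then $V_n$ has constant rank $r\ge1$, and $V_n|_Z$ is a free $B$-module with a basis $e_1,\dots,e_r$. Put $L=\det V_n$.

Let $b_1,\dots,b_N$ generate the $k$-algebra $B$. Choose $w_i\in W_n$ lifting $e_i$ and $v_j\in W_n$ lifting $b_je_1$. By Lemma \ref{wedge},
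$$s=w_1\wedge w_2\wedge\dots\wedge w_r,\qquad s_j=v_j\wedge w_2\wedge\dots\wedge w_r$$
are global sections of $L$. We have $Z\subseteq X_s$, and $s_j/s$ restricts to $b_j$ on $Z$. Hence the map
$$\psi=(s_1/s,\dots,s_N/s):X_s\to\Aff^N$$
restricts to a closed immersion on $Z$. By Nakayama's lemma each point of $S$ is isolated in its fiber, so $\psi$ is quasi-finite on an open neighborhood of $S$.

{\bf Step 2}. An algebraic space that is separated and quasi-finite over a scheme is a scheme \cite[II,~6.16]{knutson}. Since $S$ was arbitrary, every closed point of $X$ has an open neighborhood that is a scheme. Thus $X$ is a scheme.

{\bf Step 3}. Let $C$ be the integral closure in ${\rm H}^0(X_s,\OO)$ of the coordinate ring of $\Aff^N$. By Zariski's Main Theorem in the form \cite[Tag~03GW]{stacks}, there is an open set $U'\subseteq\Spec C$ whose preimage in $X_s$ is the quasi-finite locus of $\psi$ and maps isomorphically onto $U'$. For $x\in S$, choose $g\in C$ such that $\Spec C[1/g]$ lies in $U'$ and contains the image of $x$. Then $(X_s)_g$ is an affine neighborhood of $x$. For large $m$, the section $gs^m$ extends to a global section $t'$ of $L^m$, and $t=st'$ satisfies $X_t=(X_s)_g$. So $L$ is ample at $x$.
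\end{proof}

\section{Projectivity}\label{projectivity}

\subsection{Properness}

\begin{lemma}\label{proper}
If $X$ admits a faithful tail functor $\Phi$ then $X$ is proper over $k$.
\end{lemma}

\begin{proof}
By Nagata compactification for algebraic spaces \cite[Thm.~1.2.1]{clo}, $X$ is a dense open subspace of a proper algebraic space $\overline X$. Suppose that $\overline X-X$ contains a closed point $y$. In an \'etale chart, choose an integral curve that passes through a point over $y$ and meets the preimage of $X$. The closure $\overline C\subseteq\overline X$ of its image is separated of dimension $1$, and so is a scheme \cite[V,~4.9]{knutson}. The curve $C=\overline C\cap X$ is closed in $X$, and it is affine because it omits $y$.

Choose a function $f$ on $C$ that is neither zero nor a unit, and apply $\Phi$ to
$$0\to\OO_C\xrightarrow{\ f\ }\OO_C\to\OO_C/f\OO_C\to0.$$
An injective endomorphism of a finite-dimensional vector space is surjective. Hence $\Phi(\OO_C/f\OO_C)=0$, contrary to faithfulness.
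\end{proof}

\subsection{A criterion of Chevalley--Kleiman type}

A complete variety in which every finite set has an affine neighborhood is projective if it is smooth, by Kleiman \cite[IV,~\S2]{kleiman}, and more generally if it is normal, by Benoist \cite{benoist}. Normality cannot be omitted from that statement. Our affine neighborhoods are complements of Cartier divisors, and for such neighborhoods a variant of Kleiman's cone argument applies to every proper scheme. We give the proof in full.

\begin{proposition}\label{criterion}
Let $X$ be a proper $k$-scheme. Assume that for every finite set $S$ of closed points there is an invertible sheaf that is ample at each point of $S$. Then $X$ is projective.
\end{proposition}

\begin{proof}
The hypothesis is preserved by algebraic extension of $k$, and projectivity descends. So we may assume that $k$ is algebraically closed, and also that $\dim X>0$. We shall use the fact that if $t\in{\rm H}^0(X,L)$ and $X_t$ is affine, then for any invertible sheaf $M$ and $m\gg0$ the global sections of $L^m\otimes M$ generate it over $X_t$.

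{\bf Step 1}. The real vector space $N_1$ of $1$-cycles modulo numerical equivalence has finite dimension \cite[IV,~\S1]{kleiman}. Choose invertible sheaves $M_j$ that give a basis of its dual, and put $\|\gamma\|=\max_j|M_j\cdot\gamma|$.

Cover $X$ by finitely many affine open sets $U_i=X_{t_i}$ with $t_i\in{\rm H}^0(X,L_i)$. After replacing $L_i$ by a power, we may assume that all the sheaves $L_i\otimes M_j^{\pm1}$ are generated over $U_i$ by global sections. Let $K_i\subseteq N_1$ be the closed convex cone generated by the integral curves that meet $U_i$. Then
$$L_i\cdot\gamma\ge\|\gamma\|\quad\text{for all $\gamma\in K_i$}.$$
So $K_i$ is the cone over the compact convex set $Q_i=\{\gamma\in K_i: L_i\cdot\gamma=1\}$. In particular, every element of $K_i$ is a finite sum of extremal vectors, and the sum of two closed subcones of $K_i$ is closed.

{\bf Step 2}. Let $\gamma\ne0$ be an extremal vector of $K_i$. We claim that there is a closed point $x_\gamma$ such that $L\cdot\gamma>0$ for every $L$ that is ample at $x_\gamma$.

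For a closed subset $Y\subseteq U_i$, let $K(Y)\subseteq K_i$ be the closed convex cone generated by the closures of the integral curves in $Y$. Choose $Y$ minimal with $\gamma\in K(Y)$. It is non-empty, and we take for $x_\gamma$ any closed point of $Y$.

Suppose that an invertible sheaf $M$ has a global section $u$ that does not vanish at $x_\gamma$. Let $Y'\subsetneq Y$ be the zero locus of $u$ on $Y$. Let $K'$ be the closed convex cone generated by the closures of those curves in $Y$ that do not lie in $Y'$. Then $K(Y)=K(Y')+K'$. Being extremal, $\gamma$ lies in one of the two summands, and the minimality of $Y$ excludes the first. Thus $\gamma\in K'$, and so $M\cdot\gamma\ge0$.

If $L$ is ample at $x_\gamma$, we can apply this to all the sheaves $M=L^m\otimes M_j^{\pm1}$ for a suitable $m>0$. We get $m(L\cdot\gamma)\ge\|\gamma\|>0$, as claimed.

{\bf Step 3}. Let $Q$ be the convex hull of the union of the $Q_i$; it is compact. Any element of $Q$ is a non-empty finite sum of non-zero extremal vectors $\gamma$ of the cones $K_i$. By hypothesis there is an invertible sheaf that is ample at all of the corresponding points $x_\gamma$, and by Step 2 it is positive on the sum. Hence $0\notin Q$. So some linear form is positive on $Q$, and by compactness we may take it to be the class of an invertible sheaf $L$.

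The class of every integral curve is a positive multiple of a point of $Q$. Thus $L$ is nef, and for $m\gg0$ all the sheaves $L^m\otimes L_i^{-1}$ are nef.

Let $Y\subseteq X$ be an integral closed subscheme of dimension $d>0$, and choose $i$ so that $Y$ meets $U_i$. Then $L_i|_Y$ is big, since the non-vanishing locus of $t_i|_Y$ is affine and non-empty. Let $Y'\to Y$ be a birational map from a projective variety. By Kodaira's lemma and the nefness of $L^m\otimes L_i^{-1}$, the pullback to $Y'$ of some positive power of $L$ has class $D=H+E$ with $H$ ample and $E$ effective. As $D$ is nef,
$$D^d\ge D^{d-1}\cdot H\ge\dots\ge H^d>0.$$
Therefore $L$ has positive degree on every such $Y$. It is ample by the Nakai--Moishezon criterion \cite[III,~\S1]{kleiman}.
\end{proof}

\subsection{Proof of Theorem \ref{tailthm}}

Suppose that $X$ has a faithful tail functor. It is proper by Lemma \ref{proper}. By Proposition \ref{locample} it is a scheme satisfying the hypothesis of Proposition \ref{criterion}, so it is projective. The converse was noted after the statement of the theorem. This proves Theorem \ref{tailthm}, and with it Theorem \ref{main}. \qed

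\section{Complements}\label{complements}

\subsection{Ample filters}\label{filtersec}

\begin{proof}[Proof of Corollary $\ref{filters}$]
{\bf Step 1}. Suppose that $R$ is a field. By (\ref{vanish}), $\Phi_n(F)={\rm H}^0(X,F\otimes L_n)$ is a tail functor. It is faithful because every non-zero coherent sheaf has a non-zero quotient supported at a closed point. So $X$ is projective by Theorem \ref{tailthm}.

{\bf Step 2}. For general $R$, we first check that $X$ is a scheme. Let $x$ be a closed point, and let $Z$ be defined by the square of its ideal. For $n\gg0$ the map ${\rm H}^0(X,L_n)\to{\rm H}^0(Z,L_n|_Z)$ is surjective. As in the proof of Proposition \ref{locample}, ratios of sections define a map from a neighborhood of $x$ to some $\Aff^N_R$ that is quasi-finite at $x$. Hence $X$ is a scheme near $x$.

{\bf Step 3}. Condition (\ref{vanish}) is preserved by base change to a quotient of $R$. It is also preserved by localization of $R$, because coherent sheaves extend and cohomology commutes with localization. By Step 1, the fiber of $X$ over each prime $\mathfrak p$ is therefore projective. By \cite[IV$_3$,~8.10.5]{ega}, the base change $X'$ of $X$ to some non-zero ring $(R/\mathfrak p)[1/f]$ is then projective.

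Let $\OO(1)$ be very ample on $X'$. For $n\gg0$ we have ${\rm H}^q(X',L_n(-1-q))=0$ for all $q>0$, since only finitely many $q$ are relevant. So $L_n(-1)$ is $0$-regular and hence globally generated, and $L_n$ is ample on $X'$. By noetherian induction, $\Spec R$ is a finite union of such locally closed sets $\Spec\,(R/\mathfrak p)[1/f]$. Thus for $n\gg0$ the sheaf $L_n$ is ample on every fiber, and so it is ample \cite[III$_1$,~4.7.1]{ega}.
\end{proof}

\subsection{Tail functors as global sections}

Let $P=\PP^r$, and let $p:X\times P\to X$ be the projection. For $\GG\in\Coh(X\times P)$, applying $\Phi_P$ to $p^*p_*\GG\to\GG$ gives a natural map
$$\alpha_\GG:\Phi(p_*\GG)\to{\rm H}^0(P,\Phi_P(\GG))$$
in $\TT(k)$.

\begin{lemma}\label{sections}
The map $\alpha_\GG$ is an isomorphism.
\end{lemma}

\begin{proof}
For $\GG=F\boxtimes\OO(j)$, Proposition \ref{extension} identifies $\alpha_\GG$ with the identity map of $\Phi(F)\otimes_k{\rm H}^0(P,\OO(j))$. For general $\GG$, choose an exact sequence
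$$\GG_{r+1}\to\dots\to\GG_1\to\GG_0\to\GG\to0$$
with $\GG_a=F_a\boxtimes\OO(-j_a)$. Take $j\ge\max j_a$ so large that
$$p_*\GG_1(j)\to p_*\GG_0(j)\to p_*\GG(j)\to0$$
is exact. For $n\gg0$, applying $\Phi_P$ to the twisted sequence gives a partial resolution of $\Phi_P(\GG(j))_n$ by $r+2$ sheaves without higher cohomology. Since cohomology on $P$ vanishes above degree $r$, dimension shifting shows that
$${\rm H}^0(\Phi_P(\GG_1(j)))\to{\rm H}^0(\Phi_P(\GG_0(j)))\to{\rm H}^0(\Phi_P(\GG(j)))\to0$$
is exact. Hence $\alpha_{\GG(j)}$ is an isomorphism for each sufficiently large $j$.

The Koszul complex on the $j$th powers of the coordinates of $P$ gives an exact sequence
$$0\to\GG\to\GG(j)^{\oplus(r+1)}\to\GG(2j)^{\oplus\binom{r+1}{2}}.$$
The source and target of $\alpha$ are left exact in $\GG$, so $\alpha_\GG$ is an isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{rep}$]
Take $V=\Phi_X(\OO_\Delta)$. By Lemma \ref{perfect}, $V_n$ has finite Tor-dimension for $n\gg0$. Choose a closed immersion $i:X\to P$, and for $F\in\Coh(X)$ let $\GG$ be the pushforward of $F$ along the graph of $i$. Then $p_*\GG=F$ and $\GG=\GG\otimes_{\OO_P}i_*\OO_X$. Proposition \ref{extension}(2),(3) gives
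$$\Phi_P(\GG)\simeq i_*\Phi_X(\OO_\Delta\otimes F)\simeq i_*(V\otimes F),$$
naturally in $F$. Now apply Lemma \ref{sections}.
\end{proof}

\begin{thebibliography}{CLO}

\bibitem[AV]{av} M. Artin, M. Van den Bergh, {\em Twisted homogeneous coordinate rings}, J. Algebra {\bf 133} (1990), 249--271.

\bibitem[AZ1]{az} M. Artin, J. J. Zhang, {\em Noncommutative projective schemes}, Adv. Math. {\bf 109} (1994), 228--287.

\bibitem[AZ2]{az2} M. Artin, J. J. Zhang, {\em Abstract Hilbert schemes}, Algebr. Represent. Theory {\bf 4} (2001), 305--394.

\bibitem[B]{benoist} O. Benoist, {\em Quasi-projectivity of normal varieties}, Int. Math. Res. Not. (2013), no.~17, 3878--3885.

\bibitem[CLO]{clo} B. Conrad, M. Lieblich, M. Olsson, {\em Nagata compactification for algebraic spaces}, J. Inst. Math. Jussieu {\bf 11} (2012), 747--814.

\bibitem[G]{gabriel} P. Gabriel, {\em Des cat\'egories ab\'eliennes}, Bull. Soc. Math. France {\bf 90} (1962), 323--448.

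\bibitem[EGA]{ega} A. Grothendieck, J. Dieudonn\'e, {\em \'El\'ements de g\'eom\'etrie alg\'ebrique}, Publ. Math. IH\'ES, 1960--1967.

\bibitem[Ke1]{k1} D. S. Keeler, {\em Criteria for $\sigma$-ampleness}, J. Amer. Math. Soc. {\bf 13} (2000), 517--532.

\bibitem[Ke2]{k2} D. S. Keeler, {\em Ample filters of invertible sheaves}, J. Algebra {\bf 259} (2003), 243--283.

\bibitem[Kl]{kleiman} S. Kleiman, {\em Toward a numerical theory of ampleness}, Ann. of Math. {\bf 84} (1966), 293--344.

\bibitem[KM]{km} F. Knudsen, D. Mumford, {\em The projectivity of the moduli space of stable curves I: preliminaries on ``det'' and ``Div''}, Math. Scand. {\bf 39} (1976), 19--55.

\bibitem[Kn]{knutson} D. Knutson, {\em Algebraic spaces}, Lecture Notes in Math. {\bf 203}, Springer, 1971.

\bibitem[P]{pol} A. Polishchuk, {\em Noncommutative Proj and coherent algebras}, Math. Res. Lett. {\bf 12} (2005), 63--74.

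\bibitem[R]{rogalski} D. Rogalski, {\em Idealizer rings and noncommutative projective geometry}, J. Algebra {\bf 279} (2004), 791--809.

\bibitem[Se]{serre} J.-P. Serre, {\em Faisceaux alg\'ebriques coh\'erents}, Ann. of Math. {\bf 61} (1955), 197--278.

\bibitem[St]{stacks} The Stacks Project Authors, {\em The Stacks Project}.

\bibitem[SZ]{sz} J. T. Stafford, J. J. Zhang, {\em Examples in non-commutative projective geometry}, Math. Proc. Cambridge Philos. Soc. {\bf 116} (1994), 415--433.

\end{thebibliography}

\end{document}
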